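\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath, amsfonts, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{rem}[thm]{Remark}
\newtheorem{expl}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\newcommand{\opd}{\mathrm{opD}}
\newcommand{\dpr}{\mathrm{dpR}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title[A Box Theorem]{A Box Theorem for op-Dimension and dp-Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we strengthen the sub-additivity theorems for op-dimension and dp-rank. We show, in an arbitrary theory, that the op-dimension of a tuple can be divided among its coordinates, in whole numbers, so that no subtuple receives more than its own op-dimension over the coordinates that precede it. The same holds for dp-rank. It follows that both satisfy the inequalities of Loomis--Whitney and Shearer, and that dimension $n$ is always witnessed on at most $n$ coordinates. The result is sharp: we determine exactly which lists of numbers occur as the dimensions of the coordinate projections of a definable set.
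\end{abstract}

\maketitle

\section*{Introduction}

The dp-rank of a type counts the independent partitions that can be placed on its realizations, and the op-dimension, introduced by Guingona and Hill \cite{GH}, counts the independent orders. In an o-minimal structure both agree with the usual dimension. Elsewhere, the main reason to think of them as dimensions is that they are sub-additive: if $\rho$ is either one, then
\begin{equation}\label{Eq_Sub}
 \rho(ab/A) \le \rho(a/A) + \rho(b/Aa).
\end{equation}
For dp-rank, this is due to Kaplan, Onshuus, and Usvyatsov \cite{KOU}. For op-dimension, it is Theorem 2.2 of \cite{GH}. The latter result has since been extended in two directions. Simon \cite{SimonLO} proved it for infinite cardinal values in NIP theories. Takeuchi and Tsuboi \cite{TT} proved the corresponding inequality for Shelah's invariants $\kappa^m_{\mathrm{ird}}(T)$ in arbitrary theories.

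All of these results compare a tuple with two complementary pieces. For volume and entropy, one can also make efficient use of pieces that overlap, through the inequalities of Loomis and Whitney \cite{LW} and of Shearer \cite{CGFS}. Behind such inequalities is the box theorem of Bollob\'as and Thomason \cite{BT}: for every body in $\mathbb{R}^m$, there is a box of the same volume whose coordinate projections are no larger than those of the body. The entropy proofs rest on the chain rule and on submodularity, and both of these fail for $\rho$ (Example \ref{Ex_NotSubmodular}). We show that the box theorem holds nonetheless. Given a tuple $a = a_0 \cdots a_{m-1}$ and a non-empty $S \subseteq m$, write $a_S = \langle a_i : i \in S \rangle$ and $a_{<S} = \langle a_i : i < \min S \rangle$.

\begin{mainthm}
Let $T$ be any complete theory, let $\rho$ be op-dimension or dp-rank, and suppose that $\rho(a/A) = n < \omega$. Then there are natural numbers $d_0, \dots, d_{m-1}$ with sum $n$ such that, for every non-empty $S \subseteq m$,
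\[
 \sum_{i \in S} d_i \le \rho(a_S / A a_{<S}).
\]
\end{mainthm}

The case $m = 2$ gives \eqref{Eq_Sub}. The full statement, Theorem \ref{Thm_Box}, also allows infinite cardinals, and so contains the results on op-dimension and $\kappa^m_{\mathrm{ird}}(T)$ quoted above. For $m \ge 3$, it says considerably more:
\begin{itemize}
\item $\rho$ is \emph{fractionally} sub-additive. If the weights $w_S \ge 0$ satisfy $\sum_{S \ni i} w_S \ge 1$ for each $i < m$, then
\[
 \rho(a/A) \le \sum_S w_S \, \rho(a_S / A a_{<S}).
\]
This is the analog of the conditional form of Shearer's inequality due to Madiman and Tetali \cite{MT}. For instance, if each pair from a triple has dimension at most $r$, then \eqref{Eq_Sub} bounds the dimension of the triple by $2r$, whereas the true bound is $\lfloor 3r/2 \rfloor$.

\item A definable set of dimension at least $n$ has a projection to at most $n$ coordinates that still has dimension at least $n$. For dp-rank in dp-minimal theories, this was proved by Simon (Theorem 0.3 of \cite{SimonDp}). We need no hypothesis on the theory.

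\item Along an indiscernible sequence of tuples of finite dimension, the dimension of the first $k$ terms is eventually an affine function of $k$.

\item There are no further constraints on the dimensions of the coordinate projections of a definable set. Every list of dimensions permitted by the theorem occurs in a dense linear order.
\end{itemize}

Our starting point is the method of \cite{KOU}, also used in \cite{GH} and \cite{SimonLO}: all but a few rows of a mutually indiscernible array remain mutually indiscernible over a tuple of small dimension. The use of finitely satisfiable types to extend rows also comes from \cite{KOU}. Like \cite{TT}, we split each row into two halves and pass to a maximal set of well-behaved rows. A related use of the surviving rows, when equality holds in sub-additivity, appears in Lemma 3.17 of \cite{Johnson}. The new ingredient is Proposition \ref{Prop_Base}. It provides a single base over which the codimension of a subtuple cannot drop when some of its coordinates are named, and this takes the place of submodularity in an induction on $m$.

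\subsection*{Outline of the Article}

In Section 1, we set up a notation that treats op-dimension and dp-rank together, and we put patterns into a normal form. In Section 2, we construct the base, prove the box theorem, and draw its consequences. In Section 3, we use o-minimal examples to show that the theorem is sharp, and we state a question that it leaves open.

\subsection*{Notation}

Throughout, $T$ is a complete theory in a language $\LL$, with monster model $\UU$. We do not assume NIP. Parameter sets and cardinals are small, and the letters $a, b, c, e$ stand for finite tuples, possibly empty or imaginary. A \emph{subtuple} is obtained by keeping some of the coordinates of a tuple. For a condition $P$, the formula $\psi^{[P]}$ is $\psi$ if $P$ is true and $\neg\psi$ otherwise. For a list of cardinals $d = \langle d_i : i < m \rangle$ and $S \subseteq m$, we put $d(S) = \sum_{i \in S} d_i$.

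\bigskip

\section{Definitions and Basic Results}

\subsection{IRD- and ICT-patterns}

Lemma 1.23 of \cite{GH} characterizes op-dimension by means of Shelah's IRD-patterns (Definition III.7.1 of \cite{Shelah}). We take this characterization as the definition.

\begin{defn}
Let $\pi(x)$ be a consistent partial type and $\kappa$ a cardinal. For each $i < \kappa$, let $\psi_i(x, y_i)$ be a formula, possibly with parameters, and let $\langle e_{i,j} : j < \omega \rangle$ be a sequence in the sort of $y_i$. We call this pair the $i$th \emph{row}. The rows form an \emph{IRD-pattern of depth $\kappa$ in $\pi$} if, for every $f : \kappa \to \omega$, the set
\[
 \pi(x) \cup \{ \psi_i(x, e_{i,j})^{[j \ge f(i)]} : i < \kappa,\ j < \omega \}
\]
is consistent. They form an \emph{ICT-pattern} if the same is true with $j = f(i)$ in place of $j \ge f(i)$. The \emph{op-dimension} $\opd(\pi)$ and the \emph{dp-rank} $\dpr(\pi)$ are the suprema, in $\omega \cup \{\infty\}$, of the finite depths of IRD-patterns and of ICT-patterns in $\pi$, respectively.
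\end{defn}

\begin{conv}
For the rest of the paper, fix one of the following two cases.
\begin{itemize}
\item The \emph{op-case}: $\rho = \opd$, ``pattern'' means IRD-pattern, $\lhd$ is the relation $\ge$, and $Q = \QQ \setminus \{0\}$.
\item The \emph{dp-case}: $\rho = \dpr$, ``pattern'' means ICT-pattern, $\lhd$ is the relation $=$, and $Q = \QQ$.
\end{itemize}
The \emph{$f$-path} of a pattern is the set of formulas $\psi_i(x, e_{i,j})^{[j \lhd f(i)]}$. We write $\rho(a/A)$ for $\rho(\tp(a/A))$, and we refer to $\rho$ as ``dimension.''
\end{conv}

\begin{rem}\label{Rem_Monotone}
The following are immediate, and we use them freely. Deleting rows from a pattern leaves a pattern, and every type has a pattern of depth $0$. If $A \subseteq B$ and $b$ is a subtuple of $a$, then a pattern in $\tp(b/B)$ is also a pattern in $\tp(a/A)$. Tuples that are interdefinable over $A$ have patterns of the same depths over $A$.
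\end{rem}

\subsection{Indiscernible Arrays}

A \emph{selection} from a family of sequences consists of a finite increasing tuple from each of finitely many of the sequences. Its \emph{shape} records how many terms are taken from each sequence. Thus the family is mutually indiscernible over $D$ if and only if selections of the same shape have the same type over $D$. We need the usual consequence of Ramsey's Theorem and compactness (see Chapter 4 of \cite{Guide}).

\begin{fact}\label{Fact_Extract}
Given a family of infinite sequences and a set $D$, there is a new family, indexed by any prescribed infinite linear orders and mutually indiscernible over $D$, with the following property. Any formula over $D$ that holds of all selections of some shape from the old family holds of all selections of that shape from the new one.
\end{fact}

The next two lemmas are standard. They let us move between a pattern and a single path through an indiscernible array.

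\begin{lemma}\label{Lem_Shift}
Let $U$ be the intersection of $Q$ with an open interval around $0$. Suppose that the sequences $\langle e_{i,q} : q \in U \rangle$, for $i \in J$, are mutually indiscernible over $D$, that the formulas $\psi_i(x,y_i)$ are over $D$, and that
\[
 \models \psi_i(a, e_{i,q}) \iff q \lhd 0 \qquad (i \in J,\ q \in U).
\]
Then, for any $q_0 < q_1 < \cdots$ in $U$, the rows $(\psi_i, \langle e_{i,q_j} : j < \omega \rangle)$, for $i \in J$, form a pattern in $\tp(a/D)$.
\end{lemma}

\begin{proof}
Fix $f : J \to \omega$, a finite $J_0 \subseteq J$, and $N < \omega$ larger than all $f(i)$ with $i \in J_0$. For $i \in J_0$, choose $p_{i,0} < \dots < p_{i,N-1}$ in $U$ so that $p_{i,j} \lhd 0$ if and only if $j \lhd f(i)$. Some automorphism over $D$ sends $e_{i,p_{i,j}}$ to $e_{i,q_j}$ for all $i \in J_0$ and $j < N$. The image of $a$ realizes $\tp(a/D)$ and the part of the $f$-path indexed by $J_0 \times N$. We conclude by compactness.
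\end{proof}

\begin{lemma}\label{Lem_Normal}
Let $\pi$ be a partial type over $A$ with a pattern of depth $\kappa$. Then there are $a \models \pi$, $\LL$-formulas $\psi_i$, and an array $\langle e_{i,q} : i < \kappa,\ q \in Q \rangle$ such that:
\begin{enumerate}
\item[(N1)] the sequences $\langle e_{i,q} : q \in Q \rangle$ are mutually indiscernible over $A$;
\item[(N2)] each half-row $\langle e_{i,q} : q < 0 \rangle$ or $\langle e_{i,q} : q > 0 \rangle$ is indiscernible over $Aa$ together with all entries of the array outside that half-row;
\item[(N3)] $\models \psi_i(a, e_{i,q})$ if and only if $q \lhd 0$.
\end{enumerate}
In particular, $\tp(a/A)$ has a pattern of depth $\kappa$.
\end{lemma}

\begin{proof}
Absorb the parameters of the formulas into the sequences. Apply Fact \ref{Fact_Extract} over $A$ to obtain an array indexed by $Q$ that satisfies (N1). Each finite part of $\pi(x) \cup \{ \psi_i(x, e_{i,q})^{[q \lhd 0]} : i < \kappa,\ q \in Q \}$ is consistent, because the corresponding existential formula holds of every selection of the same shape from the original pattern. Hence some $a \models \pi$ satisfies (N3).

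Now apply Fact \ref{Fact_Extract} to the half-rows, over $Aa$ together with the entries $e_{i,0}$, if there are any. This gives (N2). It preserves (N1) and (N3), since these are expressed by formulas that hold of all selections of a given shape from the half-rows. The last assertion follows from Lemma \ref{Lem_Shift}.
\end{proof}

\bigskip

\section{Fractional Sub-additivity}

\subsection{Choosing the Base}

The following proposition carries the proof. When $\rho(a/A)$ is finite, it produces a set $B \supseteq A$ such that
\[
 \rho(a/Bc) - \rho(b/Bc) \ \ge\ \rho(a/A) - \rho(b/A)
\]
whenever $b$ is a subtuple of $a$ and $c$ is a subtuple of $b$. It is essential that $B$ does not depend on $b$.

\begin{prop}\label{Prop_Base}
Suppose that $\tp(a/A)$ has a pattern of depth $\kappa$. Then there is a set $B \supseteq A$ with the following property. For every subtuple $b$ of $a$, there are cardinals $\lambda$ and $\mu$ with $\lambda + \mu = \kappa$ such that:
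\begin{enumerate}
\item $\tp(b/B)$ has a pattern of depth $\lambda$;
\item for every subtuple $c$ of $b$ and every $k < \omega$, if $\tp(b/Bc)$ has a pattern of depth $k$, then $\tp(a/Bc)$ has a pattern of depth $k + \mu$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma \ref{Lem_Normal} to $\tp(a/A)$. After an automorphism over $A$, we may assume that the realization it provides is $a$ itself. Put
\[
 B = A \cup \{ e_{i,q} : i < \kappa,\ q < -1 \}, \qquad I_i = \langle e_{i,q} : q \in Q,\ q > -1 \rangle.
\]

Fix a subtuple $b$ of $a$, and let $x'$ be the corresponding subtuple of the variables $x$. Call $J \subseteq \kappa$ \emph{free} if the family $I_J = \langle I_i : i \in J \rangle$ is mutually indiscernible over $Bb$. The empty set is free and freeness has finite character, so we may fix a maximal free set $J$. Let $\mu = |J|$ and $\lambda = |\kappa \setminus J|$.

\begin{claim}\label{Cl_Broken}
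If $i \in \kappa \setminus J$, then $I_i$ is not indiscernible over $BbI_J$.
\end{claim}

\begin{proof}[Proof of claim]
Suppose that it is. We show that $J \cup \{i\}$ is free, contradicting maximality. Let $u, u'$ be selections of the same shape from $I_J$, and let $v, v'$ be increasing tuples of the same length from $I_i$. Let $\varphi$ be a formula over $Bb$. Choose an increasing tuple $w$ of that length from $I_i$ with indices in $(-1,0)$. Choose another, $w^*$, from the $i$th row, with indices below $-1$ but above the indices of all parameters of $\varphi$ taken from that row. Then
\[
 \varphi(u,v) \iff \varphi(u,w) \iff \varphi(u,w^*).
\]
The first equivalence holds by our supposition, and the second by (N2). In the same way, $\varphi(u',v')$ is equivalent to $\varphi(u',w^*)$. Since $w^*$ lies in $B$ and $J$ is free, $\varphi(u,w^*)$ is equivalent to $\varphi(u',w^*)$. Hence $uv \equiv_{Bb} u'v'$.
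\end{proof}

Let $U = Q \cap (-\frac12, \frac12)$, and let $B'$ consist of $A$ and all entries $e_{i,q}$ with $i \in J$ or $q \notin U$. Then $B \subseteq B'$. By (N1), the sequences $\langle e_{i,q} : q \in U \rangle$, for $i \notin J$, are mutually indiscernible over $B'$.

\begin{claim}\label{Cl_Rows}
For each $i \in \kappa \setminus J$, there is a formula $\theta_i(x',y)$ over $B'$ for which one of the following holds:
\begin{enumerate}
\item[(a)] for all non-zero $q \in U$, $\models \theta_i(b, e_{i,q})$ if and only if $q > 0$;
\item[(b)] we are in the dp-case and, for all $q \in U$, $\models \theta_i(b, e_{i,q})$ if and only if $q = 0$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of claim]
By Claim \ref{Cl_Broken}, there is a formula $\varphi(x', z_0, \dots, z_{\ell-1})$ over $BI_J$ such that $\varphi(b, \overline{z})$ is not constant on increasing $\ell$-tuples from $I_i$. By (N2), its truth value on such a tuple depends only on the signs of the indices. For $s \le \ell$, let $t_s$ be the truth value when the first $s$ indices are negative and the others are positive.

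If $t_s \ne t_{s+1}$ for some $s < \ell$, fix such an $s$. Otherwise, all the $t_s$ are equal. Then we are in the dp-case, and we may fix $s < \ell$ such that the opposite truth value occurs when $z_s$ has index $0$.

Substitute for $z_0, \dots, z_{s-1}$ an increasing tuple from $I_i$ with indices in $(-1, -\frac12)$. Substitute for $z_{s+1}, \dots, z_{\ell-1}$ an increasing tuple from $I_i$ with indices above $\frac12$. The resulting formula in $x'$ and $y = z_s$ is over $B'$. Either it or its negation satisfies (a) in the first case, and (b) in the second.
\end{proof}

We now prove (1). In the op-case, (a) holds for every $i \notin J$, so Lemma \ref{Lem_Shift} gives a pattern of depth $\lambda$ in $\tp(b/B')$. In the dp-case, we first convert the rows of kind (a) into rows of kind (b). Choose non-zero $q^- < q^+$ in $U$, for $q \in U$, so that $0^- < 0 < 0^+$ and so that $p^+ < q^-$ whenever $p < q$. For each row of kind (a), pass to the sequence of pairs $\langle e_{i,q^-} e_{i,q^+} : q \in U \rangle$ and the formula $\neg\theta_i(x',y) \wedge \theta_i(x',y')$. This formula holds of $b$ exactly at $q = 0$, and the sequences are still mutually indiscernible over $B'$. So Lemma \ref{Lem_Shift} applies again. In both cases, (1) follows because $B \subseteq B'$.

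For (2), fix a subtuple $c$ of $b$ and a pattern $P$ of depth $k$ in $\tp(b/Bc)$. For each $f : k \to \omega$, let $b_f \equiv_{Bc} b$ realize the $f$-path of $P$. We want one copy of $I_J$ that works for all of the $b_f$ at once.

\begin{claim}\label{Cl_Copy}
There is an array $I' = \langle e'_{i,q} : i \in J,\ q \in Q,\ q > -1 \rangle$ such that $b_f I' \equiv_B b I_J$ for every $f : k \to \omega$.
\end{claim}

\begin{proof}[Proof of claim]
Suppose that $\models \varphi(b,u)$, where $\varphi$ is over $B$ and $u$ is a selection from $I_J$. By compactness, it suffices to find a tuple satisfying $\varphi(b_f, \overline{z})$ for all $f$. Since $J$ is free, $\models \varphi(b,w)$ for a selection $w$ of the same shape with all indices in $(-1,0)$. By (N2), we can lower these indices below $-1$, keeping them above the indices of the parameters of $\varphi$. This gives $w^*$ in $B$ with $\models \varphi(b,w^*)$. As $b_f \equiv_B b$, we have $\models \varphi(b_f, w^*)$ for all $f$.
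\end{proof}

Let $P'$ consist of the rows $(\psi_i, \langle e'_{i,j+1} : j < \omega \rangle)$ for $i \in J$. We check that $P$ and $P'$ together form a pattern in $\tp(a/Bc)$. Fix $f : k \to \omega$ and $g : J \to \omega$. Take an automorphism over $B$ sending $bI_J$ to $b_f I'$, and let $a_f$ be the image of $a$. The family $I'$ is mutually indiscernible over $Bb_f$. By (N3), $\models \psi_i(a_f, e'_{i,q})$ if and only if $q \lhd 0$. So Lemma \ref{Lem_Shift} yields $a^* \equiv_{Bb_f} a_f$ realizing the $g$-path of $P'$.

The subtuple of $a^*$ corresponding to $b$ is $b_f$, so $a^*$ also realizes the $f$-path of $P$. Moreover, since $b_f \equiv_{Bc} b$, the subtuple of $a^*$ corresponding to $c$ is $c$ itself. Together with $a^* \equiv_B a$, this gives $a^* \equiv_{Bc} a$. Thus $\tp(a/Bc)$ has a pattern of depth $k + \mu$.
\end{proof}

\subsection{The Box Theorem}

\begin{thm}[Box theorem]\label{Thm_Box}
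Let $a = a_0 \cdots a_{m-1}$, where $m \ge 1$ and each $a_i$ is a tuple. Suppose that $\tp(a/A)$ has a pattern of depth $\kappa$. Then there are cardinals $d_0, \dots, d_{m-1}$ with sum $\kappa$ such that, for every non-empty $S \subseteq m$, the type $\tp(a_S / A a_{<S})$ has a pattern of depth $d(S)$.
\end{thm}

\begin{proof}
We argue by induction on $m$, for all $A$ and $\kappa$. If $m = 1$, take $d_0 = \kappa$. Suppose that $m > 1$, and let $B$ be given by Proposition \ref{Prop_Base}. Put $a' = a_1 \cdots a_{m-1}$, and note that $a$ and $a'$ are interdefinable over $Ba_0$.

First suppose that $\kappa$ is finite. Let
\[
 \nu = \min \{ \kappa, \rho(a/Ba_0) \} \quad \text{and} \quad d_0 = \kappa - \nu.
\]
The induction hypothesis, applied to $a'$ over $Ba_0$, gives $d_1, \dots, d_{m-1}$ with sum $\nu$. If $0 \notin S$, then it also gives a pattern of depth $d(S)$ in $\tp(a_S / B a_{<S})$, and we are done.

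So let $0 \in S$, and put $k = d(S \setminus \{0\})$. By the induction hypothesis and Remark \ref{Rem_Monotone}, $\tp(a_S / Ba_0)$ has a pattern of depth $k$. If $d_0 = 0$, this is all we need. If $d_0 > 0$, then $\nu = \rho(a/Ba_0)$. Apply Proposition \ref{Prop_Base} with $b = a_S$ and $c = a_0$. Part (2) gives $k + \mu \le \nu$, and therefore
\[
 \lambda = \kappa - \mu \ \ge\ \kappa - \nu + k = d(S).
\]
By part (1), $\tp(a_S/A)$ has a pattern of depth $d(S)$, as required.

Now suppose that $\kappa$ is infinite. Apply Proposition \ref{Prop_Base} with $b = c = a_0$ and $k = 0$. Either $\lambda = \kappa$ or $\mu = \kappa$. If $\lambda = \kappa$, take $d_0 = \kappa$ and $d_i = 0$ for $i > 0$. If $\mu = \kappa$, then $\tp(a'/Ba_0)$ has a pattern of depth $\kappa$. Take $d_0 = 0$ and obtain the other $d_i$ from the induction hypothesis. In either case, the conclusion follows from Remark \ref{Rem_Monotone}.
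\end{proof}

The Main Theorem is the case $\kappa = \rho(a/A) < \omega$.

\subsection{Consequences}

In this subsection, $a = a_0 \cdots a_{m-1}$ is as above, and $0 \cdot \infty = 0$.

\begin{cor}[Fractional sub-additivity]\label{Cor_Shearer}
For each non-empty $S \subseteq m$, let $w_S \ge 0$ be a real number, and suppose that $\sum_{S \ni i} w_S \ge 1$ for every $i < m$. Then
\[
 \rho(a/A) \le \sum_S w_S \, \rho(a_S / A a_{<S}) \le \sum_S w_S \, \rho(a_S/A).
\]
In particular, \eqref{Eq_Sub} holds, and so does the Loomis--Whitney inequality
\[
 (m-1) \, \rho(a/A) \le \sum_{i < m} \rho(a_{m \setminus \{i\}} / A).
\]
\end{cor}

\begin{proof}
Given a natural number $n \le \rho(a/A)$, take $d$ from Theorem \ref{Thm_Box} with $\kappa = n$. Then
\[
 n = \sum_{i<m} d_i \le \sum_S w_S \, d(S) \le \sum_S w_S \, \rho(a_S / A a_{<S}).
\]
For \eqref{Eq_Sub}, take $m = 2$ and give weight $1$ to each singleton. For the last inequality, we may assume $m \ge 2$. Give weight $1/(m-1)$ to each set of size $m-1$.
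\end{proof}

The remaining consequences use the fact that the $d_i$ are integers. For a type-definable set $X \subseteq \UU^{x_0} \times \dots \times \UU^{x_{m-1}}$ and $S \subseteq m$, let $X_S$ denote its projection to the coordinates in $S$.

\begin{cor}\label{Cor_Projection}
Let $0 < n < \omega$. If $\rho(a/A) \ge n$, then $\rho(a_S/A) \ge n$ for some $S \subseteq m$ with $|S| \le n$. Likewise, if $\rho(X) \ge n$, then $\rho(X_S) \ge n$ for some $S \subseteq m$ with $|S| \le n$.
\end{cor}

\begin{proof}
Take $d$ from Theorem \ref{Thm_Box} with $\kappa = n$, and let $S = \{ i : d_i > 0 \}$. The statement about $X$ follows by Lemma \ref{Lem_Normal}.
\end{proof}

\begin{cor}\label{Cor_Affine}
Let $\langle a_i : i < \omega \rangle$ be indiscernible over $A$, with $\rho(a_0/A) < \infty$. Then there are $s, t < \omega$ such that $\rho(a_0 \cdots a_{m-1} / A) = sm + t$ for all sufficiently large $m$.
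\end{cor}

\begin{proof}
Put $h(m) = \rho(a_0 \cdots a_{m-1}/A)$, which is finite by \eqref{Eq_Sub}. Let $s$ be the largest integer with $h(m) \ge sm$ for all $m \ge 1$, and put $t(m) = h(m) - sm \ge 0$. Choose $k_0 \ge 1$ with $h(k_0) < (s+1)k_0$. Then choose $k \ge k_0$ with $t(k)$ as small as possible, and let $C = k_0 h(1)$. We show that $t(m) = t(k)$ whenever $m \ge k + C$.

Take $d_0, \dots, d_{m-1}$ with sum $h(m)$ from Theorem \ref{Thm_Box}. By indiscernibility, any $\ell$ of the $d_i$ have sum at most $h(\ell)$. So each $d_i$ is at most $h(1)$, and fewer than $k_0$ of them exceed $s$. Hence the excess $E = \sum_{d_i > s} (d_i - s)$ is at most $C$. Since
\[
 0 \le t(m) = E - \sum_{d_i < s} (s - d_i),
\]
we have $t(m) \le E$, and at most $C$ of the $d_i$ are less than $s$. We can therefore choose $k$ of the $d_i$, all at least $s$, including every one that exceeds $s$. This gives $h(k) \ge sk + E$. Thus $t(m) \le E \le t(k)$, and equality holds by the choice of $k$.
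\end{proof}

\bigskip

\section{Sharpness and Connections to o-Minimality}

\subsection{The Possible Dimensions of Projections}

Our examples live in DLO, the theory of dense linear orders without endpoints. We compute their dimensions with Theorem 3.1 of \cite{GH}.

\begin{fact}\label{Fact_OMin}
In an o-minimal theory with a dense order, $\rho(X)$ equals the o-minimal dimension of $X$ for every non-empty definable set $X$.
\end{fact}

First, the box theorem gives the best possible bound on $\rho(a/A)$ in terms of upper bounds on the numbers $\rho(a_S/Aa_{<S})$.

\begin{prop}\label{Prop_Optimal}
Fix $n < \omega$ and, for each non-empty $S \subseteq m$, a bound $r_S \in \omega \cup \{\infty\}$. The following are equivalent:
\begin{enumerate}
\item In some theory, there are $A$ and $a = a_0 \cdots a_{m-1}$ such that $\rho(a/A) \ge n$ and $\rho(a_S / A a_{<S}) \le r_S$ for all $S$.
\item There is $d \in \omega^m$ with sum $n$ such that $d(S) \le r_S$ for all $S$.
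\end{enumerate}
\end{prop}

\begin{proof}
(1) $\Rightarrow$ (2) is Theorem \ref{Thm_Box}. For the converse, work in DLO with $A = \emptyset$. Divide $n$ distinct elements into tuples $a_i$ of length $d_i$. The type of $a_S$ over $a_{<S}$ is isolated by a formula defining a non-empty open subset of $\UU^{d(S)}$, so it has dimension $d(S)$.
\end{proof}

Second, we can describe all the relations that hold among the dimensions of the projections of a set.

\begin{thm}\label{Thm_Characterization}
For a function $F : \mathcal{P}(m) \to \omega$, the following are equivalent:
\begin{enumerate}
\item In some theory, there is a non-empty type-definable set $X \subseteq \UU^{x_0} \times \dots \times \UU^{x_{m-1}}$ with $\rho(X_S) = F(S)$ for all $S \subseteq m$.
\item There is a finite non-empty $\mathcal{D} \subseteq \omega^m$ such that $F(S) = \max_{d \in \mathcal{D}} d(S)$ for all $S \subseteq m$.
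\item In DLO, there is a non-empty definable set $X$ as in (1).
\end{enumerate}
\end{thm}

\begin{proof}
(1) $\Rightarrow$ (2): Say that $X$ is defined over $A$, and note that $F(\emptyset) = 0$. Fix a non-empty $S \subseteq m$. By Lemma \ref{Lem_Normal}, there is $a \in X$ with $\rho(a_S/A) = F(S)$. Apply Theorem \ref{Thm_Box} to $a_S$, and extend the resulting list by zeros to obtain $d^S \in \omega^m$. Then $d^S(S) = F(S)$ and, for every $S' \subseteq m$,
\[
 d^S(S') = d^S(S \cap S') \le \rho(a_{S \cap S'}/A) \le F(S').
\]
Let $\mathcal{D}$ be the set of all the $d^S$.

(2) $\Rightarrow$ (3): Choose $N$ larger than every entry of every $d \in \mathcal{D}$, let $x_i = \langle x_{i,j} : j < N \rangle$, and fix an element $e$. For $d \in \mathcal{D}$, let $X^d$ be defined by the equations $x_{i,j} = e$ for $j \ge d_i$. The projection $X^d_S$ has o-minimal dimension $d(S)$. By Fact \ref{Fact_OMin}, the set $X = \bigcup_{d \in \mathcal{D}} X^d$ is as required.

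(3) $\Rightarrow$ (1) is trivial.
\end{proof}

In particular, op-dimension and dp-rank allow exactly the same functions $F$.

\subsection{Beyond the o-Minimal Setting}

The o-minimal dimension of a set can be read off from its coordinate projections. By Corollary \ref{Cor_Projection} and \eqref{Eq_Sub}, the same is true of op-dimension in every op-minimal theory. Namely, if $\opd(\UU) \le 1$ and $X \subseteq \UU^m$ is definable and non-empty, then $\opd(X)$ is the largest $n$ such that some coordinate projection of $X$ to $\UU^n$ has op-dimension $n$. Other familiar properties of o-minimal dimension fail already in weakly o-minimal theories.

\begin{expl}\label{Ex_NotSubmodular}
Let $T$ be the theory of $\QQ \times \QQ$ with the lexicographic order and the equivalence relation of having the same first coordinate. This theory eliminates quantifiers and is weakly o-minimal. Hence it is dp-minimal \cite{DGL}, and $\rho(\UU) = 1$ because $\opd \le \dpr$ \cite{GH}. Let $a_0 < a_2$ be equivalent elements, and let the imaginary $a_1$ be their class. As $a_1$ is definable from either of $a_0$ and $a_2$, we have, over $\emptyset$,
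\[
 \rho(a_1) = \rho(a_0a_1) = \rho(a_1a_2) = \rho(a_0/a_1) = 1.
\]
On the other hand, $\rho(a_0a_1a_2) = 2$, since the realizations of $\tp(a_0a_2/a_1)$ include a product of two intervals. Therefore
\[
 \rho(a_0a_1) < \rho(a_1) + \rho(a_0/a_1)
\]
and
\[
 \rho(a_0a_1) + \rho(a_1a_2) < \rho(a_0a_1a_2) + \rho(a_1).
\]
So the chain rule and submodularity both fail.
\end{expl}

Theorem \ref{Thm_Box} lets us take each $a_S$ over the coordinates that precede it, in any one fixed order. The list $d$ must depend on that order. Indeed, if $a_0 = a_1$ has dimension $1$, then the two orders force $d = (1,0)$ and $d = (0,1)$. To handle all orders at once, one would have to replace $d$ by a submodular function. We have not been able to decide whether this can be done.

\begin{ques}
Suppose that $\rho(a/A) = n < \omega$. Is there a monotone submodular function $g : \mathcal{P}(m) \to \mathbb{R}$, with $g(\emptyset) = 0$ and $g(m) = n$, such that $g(S \cup S') - g(S') \le \rho(a_S / A a_{S'})$ for all $S, S' \subseteq m$?
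\end{ques}

\begin{thebibliography}{99}

\bibitem{BT} B. Bollob\'as and A. Thomason, \emph{Projections of bodies and hereditary properties of hypergraphs}, Bull. London Math. Soc. \textbf{27} (1995), 417--424.

\bibitem{CGFS} F. R. K. Chung, R. L. Graham, P. Frankl, and J. B. Shearer, \emph{Some intersection theorems for ordered sets and graphs}, J. Combin. Theory Ser. A \textbf{43} (1986), 23--37.

\bibitem{DGL} A. Dolich, J. Goodrick, and D. Lippel, \emph{Dp-minimality: basic facts and examples}, Notre Dame J. Form. Log. \textbf{52} (2011), 267--288.

\bibitem{GH} V. Guingona and C. D. Hill, \emph{On a common generalization of Shelah's 2-rank, dp-rank, and o-minimal dimension}, Ann. Pure Appl. Logic \textbf{166} (2015), 502--525. arXiv:1307.4113.

\bibitem{Johnson} W. Johnson, \emph{Dp-finite fields I: infinitesimals and positive characteristic}, arXiv:1903.11322.

\bibitem{KOU} I. Kaplan, A. Onshuus, and A. Usvyatsov, \emph{Additivity of the dp-rank}, Trans. Amer. Math. Soc. \textbf{365} (2013), 5783--5804.

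\bibitem{LW} L. H. Loomis and H. Whitney, \emph{An inequality related to the isoperimetric inequality}, Bull. Amer. Math. Soc. \textbf{55} (1949), 961--962.

\bibitem{MT} M. Madiman and P. Tetali, \emph{Information inequalities for joint distributions, with interpretations and applications}, IEEE Trans. Inform. Theory \textbf{56} (2010), 2699--2713.

\bibitem{Shelah} S. Shelah, \emph{Classification theory and the number of nonisomorphic models}, 2nd ed., North-Holland, 1990.

\bibitem{SimonDp} P. Simon, \emph{Dp-minimality: invariant types and dp-rank}, J. Symb. Log. \textbf{79} (2014), 1025--1045. arXiv:1210.4479.

\bibitem{Guide} P. Simon, \emph{A guide to NIP theories}, Lecture Notes in Logic, vol. 44, Cambridge University Press, 2015.

\bibitem{SimonLO} P. Simon, \emph{Linear orders in NIP structures}, arXiv:1807.07949.

\bibitem{TT} K. Takeuchi and A. Tsuboi, \emph{On the number of independent orders}, arXiv:2004.02125.

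\end{thebibliography}

\end{document}
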